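\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sift}{Sift}
\DeclareMathOperator{\Run}{Run}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\no}{{\sim}}

\begin{document}

\title{Proofs that Sift Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner's qualitative ordinal analysis of second-order arithmetic uses local operations to turn a deduction of an arithmetic sequent into a cut-free infinitary deduction with an ordinal bound. We give a short proof of this theorem. After the usual embedding, our transformation has one step: list the inferences of the deduction, discard the cuts, and apply each remaining inference wherever its conclusion is wanted. An infinite branch in the output yields one in the input, and a single function on ordinals bounds the heights. We also give an independent short proof which works by cut reductions and applies to all sequents.
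\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem of Towsner's \emph{Proofs that Modify Proofs} \cite[Sections 4.4 and 5.5]{T}. The theorem starts from a deduction of an arithmetic sequent in second-order arithmetic, $PA_2$, embedded in a system with the $\omega$ rule. It says that this deduction can be transformed into a cut-free proof-tree, and that the tree has an ordinal bound. The transformation is local, meaning that each rule of the output is computed from finitely many rules of the input. It follows that provable $\Sigma_1$ statements have finite cut-free deductions, and that $PA_2$ is consistent. These results are Theorems \ref{thm:main} and \ref{thm:sigma} below.\footnote{As in \cite{T}, the analysis is qualitative: we work in a strong metatheory and give no system of ordinal notations. Towsner's machinery is meant to lead on to such systems \cite{T2,T3}, and our argument does not replace it for that purpose. For a different approach with notations, see Arai \cite{A}.}

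The obstacle to the usual argument is that $\exists^2X\,\phi(X)$ may be inferred from a more complicated formula $\phi(\psi)$, so that reducing a cut can raise its rank. Towsner overcomes this with a version of Buchholz's $\Omega$ rule \cite{B} whose premise is a proof-tree encoding a function on proof-trees. This calls for a hierarchy of theories indexed by depth and level, operations for lifting, substitution, reduction and collapsing, and bounds of higher type over the ordinals.

We avoid all of these by observing that, when the conclusion is arithmetic, the embedded deduction already contains every inference that a cut-free deduction needs. So we list its inferences, each one infinitely often, and build a new tree from the root up. At height $k$ we apply the $k$-th inference if it is not a cut and its conclusion lies in the current sequent. Otherwise we wait. We call this \emph{sifting}.

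The one thing to prove is that the new tree is well-founded. Suppose it has an infinite branch, and let $B$ be the set of formulas on that branch. We climb the original deduction, maintaining that every formula in our sequent is \emph{either false or in $B$}. When a false formula is introduced, soundness picks a premise for us. When a formula of $B$ is introduced, the branch picks one, because it has passed through this very inference. We can therefore climb forever, which is impossible.

The closest earlier argument combines soundness with completeness of the cut-free $\omega$ calculus, proved by Sch\"utte's search trees \cite{S2,P}. We borrow from it the systematic search and the reading of sets off a branch. That argument is also short, but it discards the given deduction. It tries every possible witness, so as to prove by induction on formulas that everything on the branch is false. Sifting needs no such truth lemma, and it gives the stronger conclusion that the output consists of inferences of the input. In this respect it resembles the CERES method of Baaz and Leitsch \cite{BL}, though it needs no clause set or refutation. Our simplification is of the theorem about transforming deductions. The statements about $\Sigma_1$ formulas and consistency, taken alone, have long been known to follow quickly from soundness, and we do not claim to shorten that observation.

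The proof is complete at the end of Section \ref{sec:ord}. Some readers will want a transformation which, like Towsner's, carries out Gentzen's reductions and is justified without evaluating formulas in the standard model. Section \ref{sec:run} gives one, which also removes the restriction to arithmetic sequents. The methods of that section are known, and we credit them there.

\section{Second Order Arithmetic}

\subsection{Language}

We use the language of \cite{T}. Terms are built from number variables, $0$ and $S$. The literals are $\dot Rt_1\cdots t_n$, for $R$ a primitive recursive relation, $Xt$, for $X$ a set variable, and their negations. Formulas are built from literals by $\wedge,\vee,\forall,\exists,\forall^2,\exists^2$, and $\no\phi$ is the De Morgan dual of $\phi$. We identify formulas which differ in the names of bound variables, and numbers with their numerals.

A formula is \emph{arithmetic} if it has no set quantifiers; it may have free set variables. It is $\Sigma_1$ if it is built from literals by $\wedge,\vee,\exists$. A \emph{sequent} is a finite set of formulas.

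\subsection{Inference Rules}

Following \cite{B,T}, we leave side formulas out of our rules. A rule $\R$ has a conclusion $\Delta(\R)$, a set of premises $|\R|$, which is an initial segment of $\N$, and a sequent $\Delta_\iota(\R)$ for each $\iota\in|\R|$.
\[
\begin{array}{l|l|l}
\text{rule}&\text{conclusion}&\text{premises}\\ \hline
\mathrm{True}&\eta\quad\text{(a true closed literal)}&\text{none}\\
\mathrm{Ax}&\eta,\no\eta\quad\text{($\eta$ a literal)}&\text{none}\\
\mathrm{I}\wedge&\phi_0\wedge\phi_1&\phi_0\ \text{ and }\ \phi_1\\
\mathrm{I}\vee^i&\phi_0\vee\phi_1&\phi_i\\
\mathrm{I}\forall^y&\forall x\,\phi(x)&\phi(y)\\
\mathrm{I}\exists^t&\exists x\,\phi(x)&\phi(t)\\
\mathrm{I}\forall^Y&\forall^2X\,\phi(X)&\phi(Y)\\
\mathrm{I}\exists^\psi&\exists^2X\,\phi(X)&\phi(\psi)\\
\mathrm{Ind}&\no\phi(0),\ \exists x\,(\phi(x)\wedge\no\phi(Sx)),\ \phi(t)&\text{none}\\
\mathrm{Cut}&\emptyset&\phi\ \text{ and }\ \no\phi\\ \hline
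\omega&\forall x\,\phi(x)&\phi(n)\text{ for each }n\\
\mathrm{Rep}&\emptyset&\emptyset\quad\text{(one premise)}
\end{array}
\]
Here $\psi(x)$ is any formula with a distinguished variable, and $\phi(\psi)$ results from replacing each $Xt$ by $\psi(t)$ and each $\neg Xt$ by $\no\psi(t)$. The variables $y$ and $Y$ are \emph{eigenvariables}.

The theory $PA_2$ consists of the first ten rules. The theory $PA_2^\infty$ allows no free number variables, has $\omega$ in place of I$\forall^y$ and Ind, and has Ax only for pairs $Xn,\neg Xn$. The cut-free theory $PA^\infty_{2,<0}$ is $PA_2^\infty$ with Cut removed and Rep added.

\begin{definition}
Let $d$ assign rules to the nodes of a nonempty tree $\dom(d)\subseteq\N^{<\omega}$, so that the children of $\sigma$ are the $\sigma\iota$ with $\iota\in|d(\sigma)|$. Given a sequent $\Gamma$, put
\[
\Gamma_{\langle\rangle}=\Gamma,\qquad \Gamma_{\sigma\iota}=\Gamma_\sigma\cup\Delta_\iota(d(\sigma)).
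\]
We call $d$ a \emph{proof-tree of $\Gamma$} if, at every node, $\Delta(d(\sigma))\subseteq\Gamma_\sigma$ and no eigenvariable of $d(\sigma)$ is free in $\Gamma_\sigma$.\footnote{In the notation of \cite{T}, the first condition says $\Gamma(d)\subseteq\Gamma$. In a finite deduction the second follows from the usual eigenvariable condition after renaming variables.} A \emph{deduction} is a well-founded proof-tree, and its \emph{height} is the ordinal rank of its root.
\end{definition}

\begin{definition}
Let $F$ take each proof-tree $d$ of $\Gamma$ in $PA_2^\infty$, for $\Gamma$ in some decidable class of sequents, to a proof-tree $F(d)$ of $\Gamma$. We call $F$ \emph{local} if an algorithm with oracle $d$, given $\Gamma$ and $\tau$, decides whether $\tau\in\dom(F(d))$ and, if so, returns $F(d)(\tau)$.
\end{definition}

This is the continuity property which \cite{T} expresses by Read rules. Both the property and the use of Rep to achieve it are due to Mints \cite{M}.

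\subsection{Embedding}

The embedding is the usual one \cite{S1}. It leaves the second-order rules alone.

\begin{lemma}\label{lem:id}
If a sequent without free number variables contains $\phi$ and $\no\phi$, we can compute a deduction of it in $PA_2^\infty$ which has finite height and no cuts.
\end{lemma}
\begin{proof}
For a literal, use Ax or True. Otherwise one of the two formulas has the form $\wedge$, $\forall$ or $\forall^2$. Introduce it, using a fresh eigenvariable in the last case. Above each premise introduce the other formula, using the matching disjunct, numeral or variable, and continue recursively. The height is at most twice the number of connectives and quantifiers in $\phi$.
\end{proof}

\begin{lemma}\label{lem:embed}
From a deduction $d$ of $\Gamma$ in $PA_2$ and an assignment of numerals to its number variables, we can compute a deduction $d^\infty$ in $PA_2^\infty$ of the resulting instance of $\Gamma$. Its height is less than $\omega\cdot2$.
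\end{lemma}
\begin{proof}
By induction on $d$, for all assignments at once. An I$\forall^y$ becomes an $\omega$ rule, whose $n$-th premise is obtained by assigning $n$ to $y$. An Ax is handled by Lemma \ref{lem:id}. Every other rule except Ind becomes its own numerical instance.

For Ind, let $\chi$ be $\exists x\,(\phi(x)\wedge\no\phi(Sx))$. By induction on $n$, any sequent containing $\no\phi(0),\chi,\phi(n)$ has a deduction of finite height. For $n=0$ this is Lemma \ref{lem:id}. For $n+1$, introduce $\chi$ by I$\exists^n$ and apply I$\wedge$ above it. One premise adds $\phi(n)$, so the inductive hypothesis applies. The other adds $\no\phi(n+1)$, so Lemma \ref{lem:id} applies.

If $d$ has height $k$, then $d^\infty$ has height at most $\omega+k$.
\end{proof}

From now on, sequents have no free number variables.

\section{Cut-Elimination}\label{sec:sift}

\subsection{Sifting}

Fix a computable list $\epsilon_0,\epsilon_1,\ldots$ in which every element of $\N^{<\omega}$ occurs infinitely often.

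\begin{definition}
Let $d$ be a proof-tree in $PA_2^\infty$ of an arithmetic sequent $\Gamma$. We define $\Sift(d)$ from the root up, writing $\Sigma_\tau$ for its sequent at $\tau$ and starting with $\Sigma_{\langle\rangle}=\Gamma$. When $\tau$ has length $k$, we set $\Sift(d)(\tau)=d(\epsilon_k)$ if
\[
\epsilon_k\in\dom(d),\qquad d(\epsilon_k)\text{ is not a Cut},\qquad\text{and}\qquad\Delta(d(\epsilon_k))\subseteq\Sigma_\tau .
\]
Otherwise we set $\Sift(d)(\tau)=\mathrm{Rep}$.
\end{definition}

\begin{lemma}\label{lem:sift}
The function $\Sift$ is local, and $\Sift(d)$ is a proof-tree of $\Gamma$ in $PA^\infty_{2,<0}$. Each of its rules other than Rep occurs in $d$, and each of its formulas is a numerical instance of a subformula of a member of $\Gamma$.
\end{lemma}
\begin{proof}
The last claim follows by induction on $\tau$, since $\Gamma$ is arithmetic and no Cut is placed. In particular no second-order rule is placed, so there are no eigenvariables to check. The rest is built into the definition.
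\end{proof}

\subsection{Well-Foundedness}

Everything so far has been elementary. The next proof uses truth for second-order formulas, and this is where our metatheory goes beyond $PA_2$.

\begin{theorem}\label{thm:wf}
If $d$ is well-founded then so is $\Sift(d)$.
\end{theorem}
\begin{proof}
Suppose $\Sift(d)$ has an infinite branch, and let $B$ be the union of the sequents $\Sigma_\tau$ along it. We first note the following.
\begin{itemize}
\item[$(*)$] If $\R$ occurs in $d$, is not a Cut, and has $\Delta(\R)\subseteq B$, then $\Delta_\iota(\R)\subseteq B$ for some $\iota\in|\R|$.
\end{itemize}
Indeed, $\Delta(\R)\subseteq\Sigma_\tau$ for all long enough $\tau$ on the branch. Since $\R$ is listed infinitely often, it is placed at one such $\tau$, and the branch continues through one of its premises.

An \emph{interpretation} $M$ assigns a subset of $\N$ to each set variable, subject to
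\[
M(X)=\{n\mid \neg Xn\in B\}\qquad\text{whenever $X$ is free in $\Gamma$.}
\]
We evaluate formulas under $M$ with quantifiers ranging over $\N$ and all of its subsets. Call $\sigma\in\dom(d)$ \emph{open} if, under some interpretation, every formula of $\Gamma_\sigma$ is either false or in $B$. The root is open because $\Gamma\subseteq B$. We show that every open node has an open child, so that $d$ is ill-founded.

Let $M$ witness that $\sigma$ is open, and let $\R=d(\sigma)$. If $\R$ is a Cut, take the premise whose formula is false. If $\R$ is not a Cut and $\Delta(\R)\subseteq B$, take the premise given by $(*)$. In the remaining case some $\phi\in\Delta(\R)$ lies outside $B$, and so is false. We consider the possibilities for $\R$.
\begin{itemize}
\item $\R$ is not True, since $\phi$ is false.
\item $\R$ is not an axiom $Xn,\neg Xn$. If it were, $\no\phi$ would be a true member of $\Gamma_\sigma$. Then $\no\phi\in B$, so $X$ is free in $\Gamma$. If $\phi$ is $Xn$, then $\neg Xn\in B$ makes $\phi$ true. If $\phi$ is $\neg Xn$, then $n\in M(X)$ puts $\phi$ in $B$. Both are contradictions.
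\item If $\R$ is I$\wedge$ or $\omega$, some premise is false, and we take it.
\item If $\R$ is I$\vee^i$, I$\exists^n$ or I$\exists^\psi$, its only premise is false. For I$\exists^\psi$, this is because $\psi$ defines a subset of $\N$ under $M$.
\item If $\R$ is I$\forall^Y$, change $M(Y)$ to a set making the premise false. Since $Y$ is not free in $\Gamma_\sigma\supseteq\Gamma$, we still have an interpretation, and no formula of $\Gamma_\sigma$ changes its truth value.\qedhere
\end{itemize}
\end{proof}

\section{Ordinal Bounds}\label{sec:ord}

Theorem \ref{thm:wf} already gives each output an ordinal bound, namely its rank function. In \cite{T} the operations themselves also have bounds, which are functions of the bounds on their inputs. Locality gives us such a function directly, by the familiar tree argument for $\Sigma^1_1$ boundedness.

\begin{lemma}\label{lem:bound}
Let $F$ be a local function taking deductions to deductions. There is a function $f$ on the ordinals such that $F(d)$ has height at most $f(\alpha)$ whenever $d$ has height less than $\alpha$. If $\alpha$ is countable, or computable, then so is $f(\alpha)$.
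\end{lemma}
\begin{proof}
Fix $\alpha$, and identify $\N^{<\omega}$ computably with $\N$. Consider sequences with entries $(\Gamma,\R_k,\beta_k,b_k)$. Here $\Gamma$ is a sequent to which $F$ applies and is the same for all $k$, $\R_k$ is a rule of $PA_2^\infty$ or a blank, $\beta_k<\alpha$, and $b_k\in\N$. By hypothesis, no infinite sequence satisfies all of the following:
\begin{enumerate}
\item the map $k\mapsto\R_k$, with blanks omitted, is a proof-tree $d$ of $\Gamma$;
\item $\beta_{\sigma\iota}<\beta_\sigma$ whenever $\sigma\iota\in\dom(d)$;
\item for no $n$ does the algorithm for $F$ report that $\langle b_0,\ldots,b_{n-1}\rangle$ lies outside $\dom(F(d))$.
\end{enumerate}
Any violation is witnessed by a finite computation on finitely many entries, so fix an exhaustive search for violations. Let $T_\alpha$ be the tree of finite sequences $s$ on which the search finds none when it is run for $|s|$ steps, stopping early if it asks for an entry beyond $s$. An infinite branch would satisfy all three conditions, so $T_\alpha$ is well-founded. Let $f(\alpha)$ be its height. The tree is countable if $\alpha$ is, and computable if $\alpha$ is given by a computable well-ordering, so the same holds of $f(\alpha)$.

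Now let $d$ be a deduction of $\Gamma$ of height less than $\alpha$. Take the $\R_k$ to be its rules and the $\beta_k$ to be the ranks of its nodes, with $0$ at blanks. Send $\tau\in\dom(F(d))$ to the sequence of length $|\tau|$ with these entries and with $b_k=\tau(k)$. This maps $\dom(F(d))$ into $T_\alpha$ and preserves proper extension, which gives the bound.
\end{proof}

Let $f$ be the function which this lemma provides for $\Sift$.

\begin{theorem}\label{thm:main}
Let $d$ be a deduction in $PA_2$ of an arithmetic sequent $\Gamma$. Then $\Sift(d^\infty)$ is a deduction of $\Gamma$, computable uniformly from $d$, which uses only the rules $\mathrm{Rep}$, $\mathrm{True}$, $\mathrm{Ax}$, $\mathrm{I}\wedge$, $\mathrm{I}\vee^i$, $\omega$ and $\mathrm{I}\exists^n$. Its height is at most the computable ordinal $f(\omega\cdot2)$, which depends on neither $d$ nor $\Gamma$.
\end{theorem}
\begin{proof}
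Lemma \ref{lem:embed} gives $d^\infty$, of height less than $\omega\cdot 2$. By Lemma \ref{lem:sift}, $\Sift(d^\infty)$ is a proof-tree of $\Gamma$ using only the listed rules. Theorem \ref{thm:wf} and Lemma \ref{lem:bound} give the bound.
\end{proof}

\begin{theorem}\label{thm:sigma}
Every $\Sigma_1$ formula without free number variables which is deducible in $PA_2$ is deducible in $PA_2$ without Cut. The empty sequent is not deducible, so $PA_2$ is consistent.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:main}. A $\Sigma_1$ formula has no universal subformula, so by Lemma \ref{lem:sift} the resulting deduction has no $\omega$ rule. It is finitely branching and well-founded, hence finite, and deleting its Rep rules gives a cut-free deduction in $PA_2$. For the empty sequent, sifting places only Rep rules, so its output cannot be well-founded.
\end{proof}

\section{Cut-Elimination by Reductions}\label{sec:run}

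We now give a second local function, which can replace $\Sift$ above and applies to every sequent. Nothing from Section \ref{sec:sift} is used.

That cuts are admissible in second-order logic is due to Tait \cite{Tait}; see \cite{A2} for the semantic proofs. We use Girard's reducibility candidates \cite{G}, in the symmetric form of Barbanera and Berardi \cite{BB} and Parigot \cite{Pa}. Following Krivine \cite{K}, we apply them to a machine which runs the proof; see also \cite{GM}, where such runs give winning strategies for arithmetic formulas. The fixed point usually needed for symmetric candidates is avoided by a choice of polarity, as in \cite{MM}. Candidates have also been applied to ill-founded proofs in \cite{CL}.

\subsection{Running a Proof-Tree}

An \emph{abstract} is a formula $\psi(x)$ with no other free number variable. We regard a set variable $Y$ as the abstract $Yx$. A \emph{substitution} $\theta$ replaces finitely many set variables by abstracts.

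The \emph{instances} $A[i]$ of a formula $A$ are its two immediate subformulas if $A$ is a conjunction or disjunction, the formulas $A[n]=\phi(n)$ if $A$ is $\forall x\,\phi$ or $\exists x\,\phi$, and the formulas $A[\psi]=\phi(\psi)$, for all abstracts $\psi$, if $A$ is $\forall^2X\,\phi$ or $\exists^2X\,\phi$. Literals have no instances. We call $A$ \emph{positive} if it has the form $\vee$, $\exists$, $\exists^2$ or $Xn$, or is a false closed literal. Exactly one of $A$ and $\no A$ is positive.

Fix a proof-tree $d$ of $\Gamma$ in $PA_2^\infty$. We never rewrite $d$. Instead we keep pointers into it, each recording what its formulas are being cut against.

\begin{definition}
We generate finite objects called \emph{items}, each with a formula as its \emph{type}. An \emph{environment} for $(\sigma,\theta)$ assigns to each $\phi\in\Gamma_\sigma$ an item of type $\no\phi\theta$. With $e$ ranging over such environments, the items are:
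\begin{itemize}
\item the \emph{exit} $\star_A$, of type $\no A$, for each formula $A$;
\item the \emph{closure} $(\sigma,\iota,\theta,e)$, of type $\chi\theta$, when $\Delta_\iota(d(\sigma))=\{\chi\}$;
\item the \emph{value} $(\sigma,\theta,e)$, of type $\phi\theta$, when $\Delta(d(\sigma))=\{\phi\}$.
\end{itemize}
A value $v=(\sigma,\theta,e)$ of type $A$ has \emph{parts} $v[i]$, which are closures of type $A[i]$:
\begin{itemize}
\item if $d(\sigma)$ is I$\vee^i$, I$\exists^n$ or I$\exists^\psi$, the only part is $(\sigma,0,\theta,e)$, with index $i$, $n$ or $\psi\theta$ respectively;
\item if $d(\sigma)$ is True, I$\wedge$ or $\omega$, then $v[i]=(\sigma,i,\theta,e)$ for each $i\in|d(\sigma)|$;
\item if $d(\sigma)$ is I$\forall^Y$, then $v[\psi]=(\sigma,0,\theta[Y\mapsto\psi],e)$ for each abstract $\psi$.
\end{itemize}
\end{definition}

The last clause respects types because $Y$ is not free in $\Gamma_\sigma$. A value of positive type has exactly one part, and any other value has a part for each instance of its type. An exit $\star_A$ records that $A$ belongs to the sequent of the output.

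\begin{definition}
A \emph{state} is an unordered pair $t\mid u$ of items with dual types. Each environment $e$ for $(\sigma,\theta)$ determines a state
\[
[\sigma,\theta,e]=\begin{cases}
(\sigma,0,\theta,e)\mid(\sigma,1,\theta,e)&\text{if $d(\sigma)$ is a Cut},\\
e(Xn)\mid e(\neg Xn)&\text{if $d(\sigma)$ is the axiom $Xn,\neg Xn$},\\
(\sigma,\theta,e)\mid e(\phi)&\text{if $\Delta(d(\sigma))=\{\phi\}$}.
\end{cases}
\]
For a closure $c=(\sigma,\iota,\theta,e)$ with $\Delta_\iota(d(\sigma))=\{\chi\}$ and an item $u$ of the dual type, put $c\cdot u=[\sigma\iota,\theta,e[\chi\mapsto u]]$.

The \emph{successors} of $t\mid u$, where $t$ has positive type, are as follows.
\begin{enumerate}
\item If $t$ is a closure: $t\cdot u$.
\item If $u$ is a closure and $t$ is not: $u\cdot t$.
\item If both are values: $t[i]\mid u[i]$, where $t[i]$ is the only part of $t$.
\item If one is a value $v$ and the other is $\star_A$: all states $v[i]\mid\star_{A[i]}$.
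\item If both are exits: none.
\end{enumerate}
\end{definition}

Clauses (1) and (2) move a cut upward, and clause (3) is the principal reduction.

We build $\Run(d)$ by attaching a state to each node. The root gets $[\langle\rangle,\mathrm{id},e_0]$, where $e_0(\phi)=\star_\phi$. We maintain that $A$ lies in the current sequent whenever $\star_A$ occurs anywhere inside the current state.

In cases (1)--(3), we place Rep and pass to the successor. In case (4), we place the rule introducing $A$ from the types of the parts of $v$, and pass to the corresponding successors. If $A$ is a literal this rule is True. If $A$ begins with $\forall^2$ we use only the part $v[Y]$, where $Y$ is the first variable not free in the current sequent. Each new exit $\star_{A[i]}$ is matched by the new formula $A[i]$, so the invariant is preserved. In case (5), the sequent contains two dual formulas, and we finish with Lemma \ref{lem:id}.

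Thus $\Run$ is local, and $\Run(d)$ is a proof-tree of $\Gamma$ in $PA^\infty_{2,<0}$.

\subsection{Termination}

A state \emph{terminates} if no infinite sequence of successors starts from it. We write $P\perp Q$ if $t\mid u$ terminates for all $t\in P$ and $u\in Q$. For a nonempty set $U$ of items of one type, let $U^*$ be the set of closures $c$ of the dual type such that $c\cdot u$ terminates for all $u\in U$.

\begin{definition}
A \emph{candidate} for $A$ is a pair $(P,Q)$ of sets of items, of types $A$ and $\no A$ respectively, each containing the exit of its type, such that $P\perp Q$, $Q^*\subseteq P$ and $P^*\subseteq Q$.
\end{definition}

Reversing a candidate for $A$ gives a candidate for $\no A$.

\begin{lemma}\label{lem:cand}
Let $A$ be positive. Let $V$ and $W$ be sets of items of types $A$ and $\no A$, each containing an exit and no closures, with $V\perp W$. Put $Q=W\cup V^*$ and $P=V\cup Q^*$. Then $(P,Q)$ is a candidate for $A$.
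\end{lemma}
\begin{proof}
We have $Q^*\subseteq P$ and $P^*\subseteq V^*\subseteq Q$. Let $t\in P$ and $u\in Q$. If $t\in Q^*$, then $t\mid u$ terminates by clause (1). If $t\in V$ and $u\in V^*$, it terminates by clause (2). Otherwise $V\perp W$ applies.
\end{proof}

Taking $V$ and $W$ to contain only exits shows that every formula has a candidate.

A \emph{valuation} $\rho$ consists of a substitution $\theta$ and a candidate for each formula $(Xn)\theta$. If $K_n$ is a candidate for $\psi(n)$ for each $n$, we write $\rho[X\mapsto\psi,K]$ for the valuation changed accordingly at $X$.

We define a candidate $(\|\phi\|_\rho,\|\no\phi\|_\rho)$ for $\phi\theta$ by recursion on the number of connectives and quantifiers in $\phi$. It suffices to treat positive $\phi$, and for $Xn$ we use the candidate supplied by $\rho$. For any other positive $\phi$, define its \emph{components} $(i,\chi,\rho')$ to be:
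\begin{itemize}
\item all triples $(\psi,\chi,\rho[X\mapsto\psi,K])$, if $\phi$ is $\exists^2X\,\chi$;
\item all triples $(i,\phi[i],\rho)$, otherwise.
\end{itemize}
With $t$ and $u$ ranging over values of types $\phi\theta$ and $\no\phi\theta$, put
\begin{align*}
V&=\{\star_{\no\phi\theta}\}\cup\{t : t\text{ has a part }t[i]\in\|\chi\|_{\rho'}\text{ for some component }(i,\chi,\rho')\},\\
W&=\{\star_{\phi\theta}\}\cup\{u : u[i]\in\|\no\chi\|_{\rho'}\text{ for every component }(i,\chi,\rho')\}.
\end{align*}
Every successor of a state formed from $V$ and $W$ pairs a member of $\|\chi\|_{\rho'}$ with a member of $\|\no\chi\|_{\rho'}$, for some component. In clause (3) this is immediate. In clause (4) we use that candidates contain the exits, and that every index $i$ belongs to some component, since every formula has a candidate. Hence $V\perp W$, and we let $(\|\phi\|_\rho,\|\no\phi\|_\rho)$ be the candidate from Lemma \ref{lem:cand}.

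This construction depends only on $\phi\theta$ and the triples $(i,\|\chi\|_{\rho'},\|\no\chi\|_{\rho'})$. By induction on formulas, therefore, $\|\phi\|_\rho$ depends only on the values of $\rho$ at variables free in $\phi$, and
\begin{equation}\label{eq:sub}
\|\chi(\psi)\|_\rho=\|\chi(X)\|_{\rho[X\mapsto\psi\theta,K]},\quad\text{where }K_n=(\|\psi(n)\|_\rho,\|\no\psi(n)\|_\rho).
\end{equation}
The base cases $Xn$ and $\neg Xn$ of \eqref{eq:sub} hold by the choice of $K$.

Say that an environment $e$ for $(\sigma,\theta)$ \emph{fits} a valuation $\rho$ with substitution $\theta$ if $e(\phi)\in\|\no\phi\|_\rho$ for all $\phi\in\Gamma_\sigma$.

\begin{lemma}\label{lem:adequate}
If $d$ is well-founded and $e$ fits $\rho$, then $[\sigma,\theta,e]$ terminates.
\end{lemma}
\begin{proof}
By induction on the rank of $\sigma$, for all $\rho$ and $e$. Suppose $\Delta_\iota(d(\sigma))=\{\chi\}$. For each $u\in\|\no\chi\|_\rho$, the environment $e[\chi\mapsto u]$ fits $\rho$ at $\sigma\iota$. So the inductive hypothesis gives
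\begin{equation}\label{eq:closure}
(\sigma,\iota,\theta,e)\in\|\no\chi\|_\rho^*\subseteq\|\chi\|_\rho .
\end{equation}

If $d(\sigma)$ is a Cut, the two items of the state lie on opposite sides of a candidate by \eqref{eq:closure}. If $d(\sigma)$ is Ax, they do so because $e$ fits $\rho$. Otherwise $\Delta(d(\sigma))=\{\phi\}$ and $e(\phi)\in\|\no\phi\|_\rho$, so it is enough to show that the value $(\sigma,\theta,e)$ lies in $\|\phi\|_\rho$. We check the condition defining $V$ if $\phi$ is positive, and the condition defining $W$ otherwise.

For True the condition is vacuous. For I$\wedge$, I$\vee^i$, $\omega$ and I$\exists^n$ it is \eqref{eq:closure}. For I$\exists^\psi$ it follows from \eqref{eq:closure} and \eqref{eq:sub}. For I$\forall^Y$, the variable $Y$ is not free in $\Gamma_\sigma$, so $e$ fits every $\rho[Y\mapsto\psi,K]$, and we apply \eqref{eq:closure} to each of these valuations.
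\end{proof}

\begin{theorem}
The local function $\Run$ takes every deduction in $PA_2^\infty$, of any sequent, to a deduction of the same sequent in $PA^\infty_{2,<0}$. It has an ordinal bound as in Lemma \ref{lem:bound}.
\end{theorem}
\begin{proof}
Take any valuation with the identity substitution. Since candidates contain the exits, $e_0$ fits it, so the state at the root terminates by Lemma \ref{lem:adequate}. A branch of $\Run(d)$ follows successors until it ends or enters a deduction from Lemma \ref{lem:id}, so it is finite. Lemma \ref{lem:bound} now applies.
\end{proof}

\end{document}
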